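# A short proof of the inertial manifold theorem under spatial averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostianko, Li, Sun and Zelik proved that spatial averaging yields $C^{1+\varepsilon}$ inertial manifolds for $A^{-\gamma}\partial_tu+Au+f(u)=g$. We give a short, self-contained proof under fewer hypotheses. A logarithmically slow cut-off on dyadic spectral blocks preserves spatial averaging with no correction terms. One algebraic identity removes $\gamma$ from the cone estimate. Smoothness follows by applying that estimate to a second difference of solutions.

## 1. Results and background

### Setting

Let $A$ be a positive self-adjoint operator with compact inverse in a real Hilbert space $H$. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\dots$, with orthonormal eigenvectors $e_n$. The space $H^r$ has norm $\|u\|_r=\|A^{r/2}u\|$. Fix $\gamma\ge0$ and $g\in H$, and write $X=H^{-\gamma}$ and $|u|=\|u\|_{-\gamma}$. We study

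$$A^{-\gamma}\partial_tu+Au+f(u)=g\tag{1}$$

through a truncated equation

$$A^{-\gamma}\partial_tu+Au+F(u)=g,\tag{2}$$

where $F:H\to H$ is bounded and globally Lipschitz. Equation (2) generates a semigroup $S(t)$ on $X$ (see §3).

Given $N$, let $P$ be the orthogonal projector onto $\operatorname{span}(e_1,\dots,e_N)$, and put

$$Q=1-P,\qquad J=Q-P,\qquad V(v)=|Qv|^2-|Pv|^2 .$$

An $N$-dimensional *inertial manifold* is the graph $\mathcal M$ of a Lipschitz map $\Phi:PX\to QX$ with two properties. It is invariant: $S(t)\mathcal M=\mathcal M$. It tracks all solutions: there are $C,\omega>0$ such that every $u_0\in X$ has some $\bar u_0\in\mathcal M$ with

$$|S(t)u_0-S(t)\bar u_0|\le Ce^{-\omega t}|u_0-\bar u_0|,\qquad t\ge0.$$

The *strong cone condition* requires

$$\tfrac12\tfrac{d}{dt}V(v)+\alpha(u)V(v)\le-\mu\|v\|^2$$

for every solution $u$ of (2) and every solution $v$ of the linearization along $u$. Here $\mu>0$, and $\alpha$ is a Borel function bounded between two positive constants.

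Let $I=I_{k,N}$ be the spectral projector of $A$ for the *window* $[\lambda_N-k,\lambda_N+k]$. A family $\mathcal F\subset\mathcal L(H)$ satisfies the *spatial averaging principle* if there is $\theta>0$ such that, for all $k,\delta>0$, infinitely many $N$ satisfy

$$\lambda_{N+1}-\lambda_N\ge\theta,\qquad \min_{a\in\mathbb R}\|IlI-aI\|\le\delta\quad\text{for all }l\in\mathcal F.\tag{3}$$

### The theorems

**Theorem A.** *Let $0\le s_0<s$, and let $f:H^{s_0}\to H$ be Gateaux differentiable, with each $f'(u)$ extending to a bounded operator on $H$. Assume that for every bounded $B\subset H^{s_0}$:*

* **(H1)** *$f':B\to\mathcal L(H)$ is Hölder continuous;*
* **(H2)** *$f'(B)$ satisfies the spatial averaging principle.*

*Let $\mathcal B$ be bounded in $H^s$. Then there is a bounded, globally Lipschitz $F:H\to H$ with $F=f$ on $\mathcal B$ such that, for infinitely many $N$, equation (2) satisfies the strong cone condition and has an $N$-dimensional inertial manifold of class $C^{1+\varepsilon_N}$, $\varepsilon_N>0$. This manifold contains every solution of (1) that stays in $\mathcal B$ for all $t\in\mathbb R$.*

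When $\mathcal B$ is an invariant absorbing set, this is an inertial manifold for (1) in the sense used in [KLSZ, Definition 5.3], with the identity as embedding, as there. We deduce Theorem A from a quantitative statement.

**Theorem B.** *Let $F:H\to H$ be bounded and Gateaux differentiable, with $\|F'(u)\|\le L$. Suppose that (3) holds for $\mathcal F=F'(H)$ and some $N,k,\delta,\theta$ with*

$$\lambda_N\ge L,\qquad 4\delta<\theta,\qquad(\theta-4\delta)(k-4L)>4L^2.\tag{4}$$

*Then:*

1. *Equation (2) satisfies the strong cone condition.*
2. *It has an $N$-dimensional inertial manifold, which contains all solutions bounded on $\mathbb R$.*
3. *This manifold is $C^{1+\varepsilon}$ for some $\varepsilon>0$ if, for some $\beta\in(0,1)$,*

$$\|F'(u)-F'(\tilde u)\|_{H^1\to H}\le C|u-\tilde u|^\beta,\qquad u,\tilde u\in H.\tag{5}$$

### Previous proofs

Spatial averaging is due to Mallet-Paret and Sell [MS], and Zelik [Z] streamlined their argument. Kostianko and Zelik [KZ] treated $\gamma=1$ and derived $C^{1+\varepsilon}$ smoothness from the strong cone condition. Kostianko [K] introduced truncations $f\circ W$, with $W$ clipping each Fourier coefficient. She also gave a short Lyapunov–Perron proof, which yields a Lipschitz manifold when $\gamma=0$ and the average $a$ vanishes.

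The general theorem is due to Kostianko, Li, Sun and Zelik [KLSZ], and theirs is the simplest proof of it that I know. Anikushin [A1, A2] later placed spatial averaging in a general theory of quadratic functionals and optimal control. The recent work [YCS] applies the cone scheme of [Z] and the cut-off of [K] to nonlocal problems. I have not seen the paper *Smoothness of the inertial manifold via the spatial averaging principle*, cited in arXiv:2604.21226.

### What is new

Theorem A is the main result of [KLSZ] (Theorem 5.8 with Corollaries 5.9 and 5.11), with a different cut-off, which does not depend on $N$. Hypotheses (H1) and (H2) are their Assumptions II(a) and III; see §6 about the gap $\theta$. We do not need:

* any regularity of the average $a(u)$;
* boundedness of $f'(u)$ on $H^{s_0}$;
* the condition $\sum\lambda_n^{s_0-s}<\infty$;
* the restrictions $s_0<2<s<s_0+2$.

Theorem B(1) contains their Theorem 4.2. Its hypotheses give $\lambda_N>L$, $\delta<\theta/8$ and $k-4L\ge16L^2/\theta$, which imply (4).

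The proof is simpler in three places.

**The cut-off.** Clipping individual modes destroys a nonzero average. To repair this, [KLSZ] use

$$f(W(u))-a(W(u))W(u)+\vartheta(\|u\|^2)a(W(u))u+T_N(u),$$

where $\vartheta$ is a second cut-off and $T_N$ modifies the leading operator. They then redo the cone estimate with a case distinction and a bound on the high modes. With our $W$, the plain composition $f\circ W$ works.

**The cone estimate.** Identity (11) replaces the three-way splitting of modes and all conversions between the norms of $H$ and $H^{-\gamma}$. What remains is a $2\times2$ determinant.

**Smoothness.** One energy estimate replaces the normal hyperbolicity and smoothness theorems imported from [KZ], as well as the higher-order parabolic smoothing needed to apply them.

Section 4 follows the classical cone construction [MS, R, Z], including the perturbed cones of [Z, KZ]. Dyadic blocks, logarithmic cut-offs and Zygmund's second-difference criterion are standard tools. The proofs of Theorems A and B use no result from invariant manifold theory.

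## 2. The cut-off: Theorem B implies Theorem A

The derivative of a radial cut-off is a scalar plus a rank-one operator. The rank-one part is small if the cut-off is spread over many scales. Since $s>s_0$, the $j$-th dyadic block has room for a number of scales proportional to $j$.

**Definition.** Take $\Lambda\in\{\lambda_1,\lambda_1/2\}$, to be chosen at the end. For $j\ge1$, let $\Pi_j$ be the spectral projector of $A$ for the block $[4^{j-1}\Lambda,4^j\Lambda)$. Then $\sum\Pi_j=1$ and $\|\Pi_ju\|_r\asymp2^{jr}\|\Pi_ju\|$. Choose $\rho>0$ such that

$$\|\Pi_ju\|\le\rho_j:=\rho\,2^{-js}\qquad(u\in\mathcal B,\ j\ge1).$$

Put $\kappa=\min\{1,(s-s_0)/2\}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\kappa,\infty)$. For $x\in\Pi_jH$ and $u\in H$, define

$$\chi_j(x)=\chi\Big(\frac1j\log_2\frac{\|x\|}{\rho_j}\Big),\qquad W_j(x)=\chi_j(x)\,x,\qquad W(u)=\sum_jW_j(\Pi_ju),$$

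with $\chi_j(0)=1$. Set $F=f\circ W$. On $\mathcal B$ we have $W(u)=u$, so $F=f$ there.

The derivatives of $\chi_j$ vanish for $\|x\|\le\rho_j$. Elsewhere $\|\chi_j'(x)\|\le C/(j\|x\|)$ and $\|\chi_j''(x)\|\le C/\|x\|^2$. Also $\chi_j(x)=0$ for $\|x\|\ge2^{\kappa j}\rho_j$. Hence, uniformly in $x$ and $j$,

$$\|W_j(x)\|\le C2^{-j(s_0+\kappa)},\qquad\|W_j'(x)-\chi_j(x)\,\mathrm{Id}\|\le\frac Cj,\qquad\|W_j''(x)\|\le C2^{js}.\tag{6}$$

**Regularity.** By the first bound, $W(H)$ lies in a ball $B$ of $H^{s_0}$. By the second, the $W_j$ are uniformly Lipschitz. Dominated convergence then shows that $W:H\to H$ has the uniformly bounded Gateaux derivative $W'(u)=\sum_jW_j'(\Pi_ju)\Pi_j$.

Let $d=|u-\tilde u|$, $x=\Pi_ju$ and $\tilde x=\Pi_j\tilde u$, so that $\|x-\tilde x\|\le C2^{j\gamma}d$. Put $\beta_0=\kappa/(2s+2\gamma)<1$. By (6),

$$
\begin{aligned}
2^{js_0}\|W_j(x)-W_j(\tilde x)\|+2^{-j}\|W_j'(x)-W_j'(\tilde x)\|
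&\le C2^{-j\kappa}\min\{1,2^{j(s+\gamma)}d\}\\
&\le C2^{-j\kappa/2}d^{\beta_0}.
\end{aligned}
$$

Summing over $j$ gives

$$\|W(u)-W(\tilde u)\|_{s_0}+\|W'(u)-W'(\tilde u)\|_{H^1\to H}\le C|u-\tilde u|^{\beta_0}.\tag{7}$$

By (H1), $f'$ is bounded on $B$. For $y,\tilde y\in B$,

$$f(\tilde y)-f(y)=\Big(\int_0^1f'(y+\tau(\tilde y-y))\,d\tau\Big)(\tilde y-y),$$

so $F$ is bounded. Now take $y=W(u)$ and $\tilde y=W(u+tv)$, divide by $t$, and let $t\to0$. By (7), the integral tends to $f'(y)$ in $\mathcal L(H)$. Therefore

$$F'(u)=f'(W(u))\,W'(u).$$

Thus $\|F'(u)\|\le L$ for some $L$, and (5) follows from (H1), (7) and this bound. We take $B$ and $L$ large enough for both values of $\Lambda$.

**Spatial averaging.** Let $\theta$ be given by (H2) for $B$. Put $\delta=\theta/8$ and fix $k>4L+8L^2/\theta$. Then (4) holds for all large $N$. By (H2), infinitely many $N$ satisfy (3) for $f'(B)$ with $\delta/2$ in place of $\delta$.

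If $\lambda_N>3k$, the endpoints of the window have ratio less than $2$. The window therefore contains at most one point $2^m\lambda_1$, $m\in\mathbb Z$. The block endpoints have even $m$ for one value of $\Lambda$ and odd $m$ for the other. So for at least one value of $\Lambda$, the window lies inside a single block.

Fix a $\Lambda$ for which this happens for infinitely many of our $N$. The index $j$ of the block tends to infinity with $N$. For $u\in H$, choose $a$ with $\|If'(W(u))I-aI\|\le\delta/2$. The second bound in (6) gives

$$\|IF'(u)I-\chi_j(\Pi_ju)\,a\,I\|\le\frac\delta2+\frac Cj\le\delta$$

for large $N$, uniformly in $u$. Hence Theorem B applies to $F$ for infinitely many $N$. Solutions of (1) that lie in $\mathcal B$ also solve (2), so Theorem A follows. ∎

From now on we assume the hypotheses of Theorem B. Constants may depend on $N$, but never on the solutions considered.

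## 3. The cone inequality

**The Cauchy problem.** For $G\in L^2(0,T;H)$ and $u(0)\in X$, the equation $A^{-\gamma}u'+Au=G$ splits into scalar equations. Summing their energy identities shows that $u\in C([0,T];X)\cap L^2(0,T;H^1)$ and

$$\tfrac12\tfrac d{dt}|\Pi u|^2+\|\Pi u\|_1^2=(G,\Pi u),\qquad\Pi=P,\ Q.\tag{8}$$

By Young's convolution inequality, the map $G\mapsto u$ has Lipschitz constant at most $\sup_n(\lambda_n+\omega\lambda_n^{-\gamma})^{-1}$ in $L^2(e^{-2\omega t}dt;H)$. This tends to $0$ as $\omega\to\infty$. The contraction principle therefore gives a unique solution of (2) in $L^2(0,T;H)$, and $S(t)$ is Lipschitz on $X$.

The difference $v=u_1-u_2$ of two solutions satisfies

$$A^{-\gamma}v'+Av+l(t)v=0,\qquad l(t)=\int_0^1F'(u_2(t)+\tau v(t))\,d\tau.\tag{9}$$

The integral is taken in the strong sense. It is well defined and measurable in $t$, because each map $u\mapsto F'(u)y$ is a pointwise limit of continuous maps and hence Borel.

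**The estimate.** For $l\in\mathcal L(H)$, put $a(l)=(le_N,e_N)$. Call $l$ *admissible* if

$$\|l\|\le L,\qquad\|I(l-a(l))I\|\le2\delta .$$

If $\|IlI-aI\|\le\delta$, then $|a(l)-a|\le\delta$. So every $F'(u)$ is admissible. Since $a(l)$ is linear in $l$, the averages $l(t)$ in (9) are admissible too. Set

$$\lambda=\tfrac12(\lambda_N+\lambda_{N+1}),\qquad\alpha(l)=\lambda^\gamma(\lambda+a(l)).$$

For admissible $l$ we have $|a(l)|\le L<\lambda$. Hence $0<\alpha_1\le\alpha(l)\le\alpha_2$, where $\alpha_{1,2}=\lambda^\gamma(\lambda\mp L)$.

**Lemma 1.** *There is $\mu>0$ such that, for all admissible $l$ and all $v\in H^1$,*

$$\big((A+l-\alpha(l)A^{-\gamma})v,\,Jv\big)\ge\mu\|v\|_1^2.\tag{10}$$

*Proof.* Write $a=a(l)$ and $\alpha=\alpha(l)$. For $x>0$,

$$x+a-\alpha x^{-\gamma}=(x-\lambda)+(\lambda+a)\big(1-(\lambda/x)^\gamma\big).\tag{11}$$

The last term is zero or has the sign of $x-\lambda$. Since $J=\operatorname{sign}(A-\lambda)$, it follows that

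$$\big((A+a-\alpha A^{-\gamma})v,Jv\big)\ge D(v):=\sum_n|\lambda_n-\lambda|\,(v,e_n)^2 .$$

Let $\xi=\|Iv\|$ and $\zeta=\|v-Iv\|$. Every eigenvalue satisfies $|\lambda_n-\lambda|\ge\frac12\max\{\theta,|\lambda_n-\lambda_N|\}$, and $J$ commutes with $I$. Hence

$$D(v)\ge\tfrac\theta2\xi^2+\tfrac k2\zeta^2,\qquad|((l-a)v,Jv)|\le2\delta\xi^2+2L\xi\zeta+2L\zeta^2 .$$

By (4), the first quadratic form minus the second is positive definite. So $|((l-a)v,Jv)|\le qD(v)$ with a fixed $q<1$, and the left side of (10) is at least $(1-q)D(v)$. Take $\mu=(1-q)\inf_n|1-\lambda/\lambda_n|>0$. ∎

Suppose $A^{-\gamma}z'+Az+l(t)z=G$ with $l(t)$ admissible. Then (8) and Lemma 1 give, for almost every $t$,

$$\tfrac12\tfrac d{dt}V(z)+\alpha(l(t))V(z)\le-\mu\|z\|_1^2+\|G\|\,\|z\|.\tag{12}$$

Taking $G=0$ and $l(t)=F'(u(t))$ proves **Theorem B(1)**.

## 4. The manifold

Let $v$ be a difference of two solutions on an interval containing $0$. With $l$ as in (9), define its weight

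$$w(t)=\exp\Big(2\int_0^t\alpha(l(\tau))\,d\tau\Big).$$

**Lemma 2.** *There are $c,C>0$ with the following properties.*

*(a) If $V(v(T))\ge0$, then $|v(t)|\le Ce^{-\alpha_1(t-t_0)}|Qv(t_0)|$ for $t_0\le t\le T$.*

*(b) If $t\le0$ and $V(v(t))\le0$, then*

$$e^{-ct}w(t)|v(t)|^2+\int_t^0e^{-c\tau}w(\tau)\|v(\tau)\|_1^2\,d\tau\le C|v(0)|^2 .$$

*In particular, $|v(t)|\le Ce^{-\alpha_2t}|v(0)|$.*

*Proof.* The quantities $V(v)$, $|v|^2$ and, by (8), $\frac d{dt}|v|^2$ are all $O(\|v\|_1^2)$. So (12) gives a small $c\in(0,1)$ such that

$$\frac d{dt}\Big[e^{\sigma t}w\,\big(V(v)+\sigma|v|^2\big)\Big]\le-\mu\,e^{\sigma t}w\,\|v\|_1^2,\qquad\sigma\in\{0,c,-c\}.$$

In case (a), the choice $\sigma=0$ shows that $V(v)\ge0$ on $[t_0,T]$. In particular $|v(t_0)|^2\le2|Qv(t_0)|^2$. The choice $\sigma=c$ then gives $c\,w(t)|v(t)|^2\le2w(t_0)|v(t_0)|^2$, which proves (a).

For (b), take $\sigma=-c$ and integrate from $t$ to $0$. The last assertion follows from $w(t)\ge e^{2\alpha_2t}$ for $t\le0$. ∎

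Since $F$ is bounded, (8) and Gronwall's lemma give an $R$ such that every solution satisfies

$$|Qu(t)|^2\le e^{-\lambda_1^{1+\gamma}(t-t_0)}|Qu(t_0)|^2+R^2,\qquad t\ge t_0.\tag{13}$$

Call a solution *slow* if it is defined on $\mathbb R$ and $|Qu|$ is bounded. By (13), a slow solution has $|Qu|\le R$. Define

$$\mathcal M=\{u(0):u\text{ is slow}\}.$$

Time translates of slow solutions are slow. So $S(t)\mathcal M=\mathcal M$, and $\mathcal M$ contains all solutions bounded on $\mathbb R$.

**$\mathcal M$ is a Lipschitz graph.** Let $v$ be a difference of slow solutions. If $V(v(t))\ge0$, then Lemma 2(a) with $t_0\to-\infty$ gives $v(t)=0$. Hence $V(v(t))\le0$ for all $t$. This says that $\mathcal M$ is the graph of a $1$-Lipschitz map $\Phi$ over $P\mathcal M$.

**$P\mathcal M=PX$.** Fix $p\in PX$ and $n\in\mathbb N$. For $y\in PX$, Duhamel's formula gives $PS(n)y=e^{-nA^{1+\gamma}}y+\Psi(y)$, with $\Psi$ bounded and continuous. By Brouwer's theorem, the map $y\mapsto e^{nA^{1+\gamma}}(p-\Psi(y))$ has a fixed point in $PX$. So there is a solution $u_n$ on $[-n,\infty)$ with

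$$Qu_n(-n)=0,\qquad Pu_n(0)=p.$$

By (13), $|Qu_n|\le R$. For $m>n$, Lemma 2(a) with $T=0$ gives

$$|u_m(t)-u_n(t)|\le CRe^{-\alpha_1(t+n)},\qquad-n\le t\le0 .$$

Since $S(t)$ is continuous, $u_n$ converges pointwise to a slow solution with $Pu(0)=p$.

**Tracking.** Let $u(t)=S(t)u_0$. Choose slow solutions $\bar u_n$ with $P\bar u_n(n)=Pu(n)$. Lemma 2(a) with $T=n$ gives

$$|u(t)-\bar u_n(t)|\le Ce^{-\alpha_1t}|Q(u_0-\bar u_n(0))|,\qquad0\le t\le n .$$

Taking $t=0$ and using $|Q\bar u_n(0)|\le R$ shows that $\bar u_n(0)$ is bounded. Since $\mathcal M$ is a Lipschitz graph over a finite-dimensional space, a subsequence converges to some $\bar u_0\in\mathcal M$. Passing to the limit in the inequality proves **Theorem B(2)**.

## 5. Smoothness

Assume (5), and put $\varepsilon=\min\{\beta,c/(2\alpha_2)\}$. Since $F'$ is bounded, (5) also holds with exponent $\varepsilon$. We claim that

$$|\Phi(p+h)+\Phi(p-h)-2\Phi(p)|\le C|h|^{1+\varepsilon},\qquad p,h\in PX.\tag{14}$$

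Let $u$ and $u_\pm$ be the slow solutions with $Pu(0)=p$ and $Pu_\pm(0)=p\pm h$. Let $v_\pm=u_\pm-u$, with coefficients $l_\pm=\int_0^1F'(u+\tau v_\pm)\,d\tau$ and weights $w_\pm$. Lemma 2(b) applies to $v_\pm$ for all $t\le0$, and $|v_\pm(0)|\le2|h|$. So for $t\le0$,

$$\|l_+(t)-l_-(t)\|_{H^1\to H}^2\le C\big(|v_+(t)|+|v_-(t)|\big)^{2\varepsilon}\le C|h|^{2\varepsilon}e^{-ct}.\tag{15}$$

The second difference $z=v_++v_-$ satisfies both equations

$$A^{-\gamma}z'+Az+l_\pm z=(l_\pm-l_\mp)v_\mp .$$

At each time, apply (12) to the equation with the larger value of $\alpha(l_\pm)$. The corresponding weight

$$w_*(t)=\exp\Big(2\int_0^t\max_\pm\alpha(l_\pm(\tau))\,d\tau\Big)$$

satisfies $w_*\le\min\{w_+,w_-\}$ for $t\le0$. By Young's inequality, the right side of (12) is at most $C\|G\|^2$. Together with (15), this gives

$$\frac d{dt}\big[w_*V(z)\big]\le C|h|^{2\varepsilon}\sum_\pm e^{-ct}w_\pm\|v_\pm\|_1^2,\qquad t\le0 .$$

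By Lemma 2(b), the integral of the right side over $(-\infty,0)$ is at most $C|h|^{2+2\varepsilon}$. The same lemma gives $w_*|z|^2\le Ce^{ct}|h|^2\to0$ as $t\to-\infty$. Since $Pz(0)=0$, we obtain

$$|z(0)|^2=V(z(0))\le C|h|^{2+2\varepsilon},$$

which is (14).

It is classical that (14) implies $\Phi\in C^{1+\varepsilon}$ (compare [St, Chapter V]). Here is the argument. By (14), consecutive terms of the sequence $2^n(\Phi(p+2^{-n}h)-\Phi(p))$ differ by at most $C2^{-n\varepsilon}|h|^{1+\varepsilon}$. So the sequence has a limit $D_ph$, and

$$|D_ph|\le|h|,\qquad|\Phi(p+h)-\Phi(p)-D_ph|\le C|h|^{1+\varepsilon}.\tag{16}$$

Subtracting two second differences centred at $p+(h+h')/2$ gives

$$|\Phi(p+h+h')-\Phi(p+h)-\Phi(p+h')+\Phi(p)|\le C(|h|+|h'|)^{1+\varepsilon}.\tag{17}$$

Rescaling $h$ and $h'$ by $2^{-n}$ in (17) shows that $D_p$ is additive. By (16), it is then linear and equals the Fréchet derivative $\Phi'(p)$. Finally, (16) and (17) with $|h|=|h'|$ give $\|D_{p+h'}-D_p\|\le C|h'|^\varepsilon$.

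This proves **Theorem B(3)** and completes the proof of Theorem A. ∎

## 6. Complements

Nothing in this section is needed for Theorems A and B.

**Other phase spaces.** As in [KLSZ], $\mathcal M$ is also an inertial manifold in $H^r$ for $-\gamma\le r<2$. Indeed,

$$\|A^\gamma e^{-tA^{1+\gamma}}\|_{H\to H^r}\le Ct^{-(r+2\gamma)/(2+2\gamma)}$$

is integrable at $0$. Duhamel's formula for (9) and the singular Gronwall lemma [H, §7.1] give the usual bounds

$$\|v(t+1)\|_r\le C|v(t)|,\qquad\sup_{0\le t\le1}\|v(t)\|_r\le C\|v(0)\|_r .$$

These transfer tracking to $H^r$. With Lemma 2(b), they also show that $\Phi$ is Lipschitz into every such $H^r$. Interpolation then gives (14) in $H^r$ with a smaller $\varepsilon$.

**The gap $\theta$.** The gap in (3) is part of the spatial averaging principle in [KLSZ, §4]. Their Assumption III does not repeat it, but their Theorem 5.8 uses it through Theorem 4.2.

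It cannot be omitted. Take $\gamma=0$ and $\lambda_n=n^{2/3}$, and let $f$ be the skew-symmetric tridiagonal operator with $(fe_n,e_{n+1})=\lambda_{n+1}-\lambda_n$. Then $\|IfI\|\to0$ as $N\to\infty$. At $v=e_N-e_{N+1}$, however, $V=0$ and $\frac12\frac d{dt}V=\lambda_{N+1}-\lambda_N>0$. So the cone condition fails for every $N$.

**The equations on $\mathbb T^3$.** Let $A$ be $1-\Delta$, or $-\Delta$ on mean-zero functions or on mean-zero divergence-free fields. As in [KLSZ], we use the following lattice lemma of [MS].

> For all $k,K>0$ there are infinitely many $m\in\mathbb N$ such that any two distinct points of $\{n\in\mathbb Z^3:\ m-k\le|n|^2\le m+k\}$ are more than $K$ apart.

Every positive integer congruent to $1$ modulo $4$ is a sum of three squares. Applying the lemma with $k+2$, we may therefore take $m$ to be an eigenvalue of $-\Delta$. Let $N$ be the last index of the corresponding eigenvalue of $A$, so that the gap is at least $1$. Fix $3/2<s_1<s_0<2$.

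*Reaction–diffusion and Cahn–Hilliard equations, any $\gamma\ge0$.* Here $f(u)=\varphi(u)$, minus its mean in the Cahn–Hilliard case. Assume only that $\varphi'$ is locally Hölder. Then (H1) holds because $H^{s_0}\subset C(\mathbb T^3)$.

This embedding is compact, so $\{\varphi'(u):u\in B\}$ is precompact in $C(\mathbb T^3)$. Given $\delta$, there is thus a $K$ such that each $\varphi'(u)$ is uniformly within $\delta$ of a real trigonometric polynomial $\psi$ with frequencies of length at most $K$. The lattice lemma gives $I\psi I=\langle\psi\rangle I$, where $\langle\psi\rangle$ is the mean of $\psi$. This proves (H2).

*Modified Navier–Stokes equations.* Here

$$f(u)=A^{-\gamma}\mathbb P\big[(u\cdot\nabla)(1-\nu\Delta)^{-\bar\gamma}u\big],\qquad\gamma,\bar\gamma\ge0,\quad\gamma+\bar\gamma=\tfrac12,$$

where $\nu>0$ and $\mathbb P$ is the Leray projector. The Sobolev product laws $H^{s_1}\cdot H^{-2\gamma}\subset H^{-2\gamma}$ and $L^2\cdot H^{s_1-2\gamma}\subset H^{-2\gamma}$ give $\|f'(u)\|\le C\|u\|_{s_1}$. Since $f'$ is linear in $u$, (H1) follows.

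By the lattice lemma, the modes of $u$ with $0<|n|\le K$ contribute nothing to $If'(u)I$. Since $u$ has mean zero, $\|If'(u)I\|\le CK^{s_1-s_0}\|u\|_{s_0}$. This proves (H2).

In all these cases, Theorem A applies directly to the $H^2$ absorbing sets given by the standard energy estimates, which are recalled in [KLSZ, §7]. This recovers the manifolds of their Corollaries 7.1, 7.3 and 7.5. Their further step of subtracting a stationary profile to reach $H^s$ with $s>3$ is unnecessary. The construction also needs only a locally Hölder $\varphi'$, where they assume $\varphi\in C^4$.

## References

[A1] M. Anikushin, *Inertial manifolds and foliations for asymptotically compact cocycles in Banach spaces*, arXiv:2012.03821.

[A2] M. Anikushin, *Inertial manifolds via spatial averaging: a control-theoretic perspective*, arXiv:2503.11161.

[H] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

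[K] A. Kostianko, *Inertial manifolds for the 3D modified-Leray-α model with periodic boundary conditions*, J. Dynam. Differential Equations 30 (2018); arXiv:1510.08936.

[KLSZ] A. Kostianko, X. Li, C. Sun, S. Zelik, *Inertial manifolds via spatial averaging revisited*, SIAM J. Math. Anal. 54 (2022); arXiv:2006.15663. Statement numbers refer to the June 2020 arXiv version.

[KZ] A. Kostianko, S. Zelik, *Inertial manifolds for the 3D Cahn–Hilliard equations with periodic boundary conditions*, Commun. Pure Appl. Anal. 14 (2015); arXiv:1412.4436.

[MS] J. Mallet-Paret, G. R. Sell, *Inertial manifolds for reaction diffusion equations in higher space dimensions*, J. Amer. Math. Soc. 1 (1988), 805–866.

[R] J. C. Robinson, *Inertial manifolds and the cone condition*, Dynam. Systems Appl. 2 (1993), 311–330.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

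[YCS] X. Yang, A. N. Carvalho, C. Sun, *Inertial manifolds for the nonlocal parabolic problem*, arXiv:2608.00197.

[Z] S. Zelik, *Inertial manifolds and finite-dimensional reduction for dissipative PDEs*, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014); arXiv:1303.4457.
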